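\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathcal Q}
\newcommand{\PP}{\mathcal P}
\newcommand{\C}{\check C}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bv}{\mathbf v}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\lo}{\underline\rho}
\newcommand{\hi}{\overline\rho}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Almost sure behavior of persistence diagrams]{Almost sure behavior of persistence diagrams in the sparse regime}
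\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stochastic topology, persistence diagram, strong law of large numbers, law of the iterated logarithm}

\begin{abstract}
We determine exactly when the persistence diagram of a sparse random \v{C}ech filtration obeys the strong law of large numbers. Consider $n$ iid points with an arbitrary density $f$ on $\R^d$, scaled by arbitrary radii $r_n$ with $nr_n^d\to0$, and put $\rho_n=n^{k+2}r_n^{d(k+1)}$. The $k$th diagram divided by $\rho_n$ converges almost surely to a nonzero deterministic Radon measure if and only if $f\in L^{k+2}$ and $\sum_j\exp(-a\min_{2^j\le n<2^{j+1}}\rho_n)<\infty$ for all $a>0$. For monotone $\rho_n$, the series condition reads $\rho_n/\log\log n\to\infty$. This removes the boundedness, continuity and regular variation assumptions from Owada's strong law, and replaces its growth condition by the optimal one. When $\rho_n$ diverges too slowly, the limit points fill a relative entropy ball. We also find the almost sure upper limits in the Poisson and vanishing regimes. The results hold up to the diagonal. They also hold, with a different normalization, for the part of the diagram where the ratio of death to birth exceeds any given level.
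\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the almost sure behavior of persistence diagrams of sparse random samples. As balls of a common radius grow around the points of a data set, holes open and later close. The $k$th persistence diagram records each $k$-dimensional hole as a point $(s,t)$ whose coordinates are its times of birth and death; see \cite{EH} for background. It is computed from the following complex, which has the homotopy type of the union of the balls.

\begin{definition}
For a finite set $\Y\subset\R^d$ and $t\ge0$, the \emph{\v{C}ech complex} $\C(\Y,t)$ consists of the nonempty subsets $\sigma\subset\Y$ for which the closed balls $B(y,t/2)$, $y\in\sigma$, have a common point.
\end{definition}

Let $X_1,X_2,\dots$ be iid with density $f$, and let $\X_n=\{X_1,\dots,X_n\}$. Write $\xi_n$ for the $k$th persistence diagram of $(\C(r_n^{-1}\X_n,t))_{t\ge0}$, regarded as a counting measure. Strong laws for persistence diagrams go back to Hiraoka, Shirai and Trinh \cite{HST}, who worked at the critical scale. In the \emph{sparse regime} $nr_n^d\to0$, the $k$th Betti number is governed by $\rho_n=n^{k+2}r_n^{d(k+1)}$ \cite{Kahle,KM}. Owada \cite{Owada} found the limit of $\xi_n$ in each of the cases
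\[
(i)\ \rho_n\to\infty,\qquad (ii)\ \rho_n\to c\in(0,\infty),\qquad (iii)\ \rho_n\to0,
\]
which he called the \emph{divergence}, \emph{Poisson} and \emph{vanishing} regimes. In case $(i)$ he proved that $\xi_n/\rho_n$ converges almost surely, in the vague topology off the diagonal. He assumed that $f$ is bounded and a.e.\ continuous, that $(r_n)$ is regularly varying, and that $\rho_n\ge C(\log n)^\eta$ for some $\eta>0$. He also suggested that $f\in L^{2k+4}$ might suffice.

Our main result, Theorem \ref{t:slln}, states that for an arbitrary density and arbitrary sparse radii, the strong law holds \emph{if and only if}
\begin{equation}\label{e:intro}
\int_{\R^d}f(x)^{k+2}dx<\infty\quad\text{and}\quad
\sum_{j\ge0}\exp\Big\{-a\min_{2^j\le n<2^{j+1}}\rho_n\Big\}<\infty\ \text{ for all }a>0 .
\end{equation}
The series condition holds whenever $\rho_n/\log\log n\to\infty$, however irregular the radii are. For monotone $\rho_n$ it holds only then. The convergence extends to test functions that do not vanish near the diagonal. If $\rho_n\to\infty$ but the series condition fails, the normalized diagram keeps oscillating. Theorem \ref{t:cluster} identifies its set of limit points as a relative entropy ball, whose radius is the abscissa of convergence of the series.

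In cases $(ii)$ and $(iii)$ the results of \cite{Owada} are distributional. Theorems \ref{t:poisson} and \ref{t:vanishing} give limits of this kind for all $f\in L^{k+2}$, together with almost sure laws. For example, if $\rho_n\to c$, the number of cycles born by a fixed time has almost sure upper envelope $\log\log n/\log\log\log n$. If $\rho_n=(\log n)^{-\gamma}$, its upper limit is $\lfloor1/\gamma\rfloor$.

The limits in \cite{Owada} only see cycles built on $k+2$ points, and these are short-lived. For $k=1$ they satisfy $t/s\le2/\sqrt3$. We therefore prove each theorem for the part of the diagram where $t/s>\vartheta$, for any $\vartheta\ge1$. The exponent $k+2$ is then replaced by the least number $p$ of points that can produce such a pair. Bauer and Pausinger \cite{BP} used this number to find the order of the expected persistent Betti numbers. Poisson limits for cycles of extremal lifetime are studied in \cite{HLO}.

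Let us mention the other work closest to ours. Strong laws for subgraph and component counts appear in \cite[Chapter 3]{Penrose} and \cite{Bachmann,BR}, under growth conditions stronger than \eqref{e:intro}. For the uniform density on a cube, Hirsch and Owada \cite{HO} proved a large deviation principle for components of a fixed size, with relative entropy as the rate function. Sakihara and Tsunoda \cite{ST} proved a Gaussian-type law of the iterated logarithm for the same statistics, with power-law radii and a different coupling of the samples. The form of our almost sure laws comes from classical results. These are Prokhorov's series criterion \cite{Prokhorov}, Kiefer's laws for small quantiles \cite{Kiefer}, and the entropy limit sets of Deheuvels and Mason \cite{DM} for the tail empirical process.

The proofs have two main ingredients. First, we show that components with more than $p$ points are negligible, almost surely and simultaneously for all sample sizes and sparse radii. For $f\in L^p$, their relative expected contribution is bounded by a quantity that may tend to zero very slowly. However, the Hardy--Littlewood theorem makes this bound summable along geometric progressions, and Chebyshev's inequality then suffices. Second, we compute the exponential moments of the remaining components by differentiating the cumulant generating function and applying Mecke's formula. This computation is the same in all three regimes. Almost sure statements then follow by blocking in the sample size and the radius at once, which is why no regularity of $(r_n)$ is needed.

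Section \ref{s:setup} fixes notation, Section \ref{s:main} states the results, and Section \ref{s:proof} proves them. The Appendix contains a geometric lemma and the quoted tools.

We end with two comments on the setting. The samples $\X_n$ are nested, as in \cite{Owada}, and this matters for almost sure statements. Also, our test functions are bounded and vanish for large birth times, so untruncated total persistence is not covered.

\section{Setup}\label{s:setup}

Fix $d\ge2$, $1\le k\le d-1$, a coefficient field, and $\vartheta\ge1$. Let
\[
\Delta=\{(s,t)\in[0,\infty)\times[0,\infty]:t\ge\vartheta s\},
\]
and put $\Delta^\circ=\Delta\cap\{t>\vartheta s\}$ and $\Delta_T=\Delta\cap\{s\le T\}$. The sets $\Delta_T$ are compact, and each compact subset of $\Delta$ lies in one of them. We write $M_+(\cdot)$ for Radon measures with the vague topology, $C_K(\cdot)$ for continuous functions with compact support, and $\nu(\phi)=\int\phi\,d\nu$. Convergence in $M_+(\Delta)$ implies convergence in $M_+(\Delta^\circ)$.

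For a finite $\Y\subset\R^d$, let $D(\Y)=\sum\delta_{(s,t)}$. The sum runs over the intervals $[s,t)$ in the $k$th barcode of $(\C(\Y,r))_{r\ge0}$ that satisfy $t>\vartheta s$. Put
\[
h_\phi(\Y)=D(\Y)(\phi),\qquad h_A(\Y)=D(\Y)(A),\qquad p=\min\{|\Y|:D(\Y)\ne0\}.
\]
Then $p\ge k+2$. A fine sample of a $k$-sphere shows that $p<\infty$; see \cite{BP}. From now on,
\[
\xi_{n,r}=D(r^{-1}\X_n),\quad \rho(u,r)=u^pr^{d(p-1)},\quad \xi_n=\xi_{n,r_n},\quad \rho_n=\rho(n,r_n).
\]
For $\vartheta=1$ we have $p=k+2$, the measure $\xi_n$ is the whole diagram, and $\Delta^\circ$ is the state space used in \cite{Owada}.

Suppose $f\in L^p$, and let $C_f=\frac1{p!}\int f^p$. For bounded measurable $\phi$ vanishing outside some $\Delta_T$, define
\begin{equation}\label{e:mu}
\mu(\phi)=C_f\int h_\phi(0,\by)\,d\by,\qquad
\Lambda(\phi)=C_f\int\big(e^{h_\phi(0,\by)}-1\big)\,d\by ,
\end{equation}
where $\by$ ranges over $(\R^d)^{p-1}$. By Lemma \ref{l:minimal}, the integrands are bounded with bounded support, and $\mu$ is a nonzero Radon measure. For $\vartheta=1$ it is the measure $\mu_k$ of \cite{Owada}. We also set
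\[
I(\nu)=\sup_{\phi\in C_K(\Delta)}\{\nu(\phi)-\Lambda(\phi)\},\qquad
L_A=\operatorname*{ess\,sup}_{\by}h_A(0,\by).
\]
The function $I$ is nonnegative, convex and lower semicontinuous. It vanishes at $\mu$, because $e^x-1\ge x$. It vanishes nowhere else, because $\tau\nu(\phi)\le\Lambda(\tau\phi)$ for all real $\tau$ forces $\nu(\phi)=\mu(\phi)$.

If $p=k+2$ (in particular if $\vartheta=1$) or if $k=1$, then $D(0,\by)$ has mass at most one, again by Lemma \ref{l:minimal}. In these cases $L_A=1$ whenever $\mu(A)>0$, and $\Lambda(\phi)=\mu(e^\phi-1)$. The usual duality formula for relative entropy then gives
\begin{equation}\label{e:entropy}
I(\nu)=\begin{cases}\int(g\log g-g+1)\,d\mu,&\text{if }d\nu=g\,d\mu,\\ \infty,&\text{if }\nu\not\ll\mu.\end{cases}
\end{equation}

Finally, let $\lo_j$ and $\hi_j$ be the minimum and the maximum of $\rho_n$ over the \emph{block} $2^j\le n<2^{j+1}$, and define
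\[
\kappa=\inf\Big\{a>0:\sum_{j\ge0}e^{-a\lo_j}<\infty\Big\}\in[0,\infty].
\]

\section{Main results}\label{s:main}

The standing assumptions are only that $f$ is a probability density and that $(r_n)$ is a positive sequence with $nr_n^d\to0$.

\subsection{Poisson regime}

Put $\ell_n=\log\log n$ and $\gamma_n=\log(\ell_n/\rho_n)$ for $n\ge3$.

\begin{theorem}\label{t:poisson}
Let $f\in L^p$.

$(i)$ If $\rho_n\to c\in(0,\infty)$, then $\xi_n$ converges in distribution in $M_+(\Delta)$ to $\int D(0,\by)\,M(d\by)$, where $M$ is a Poisson random measure with mean measure $cC_f\,d\by$. If $p=k+2$ or $k=1$, the limit is a Poisson process with mean measure $c\mu$.

$(ii)$ If $\gamma_n\to\infty$ and $\gamma_n=o(\ell_n)$, then for every $T>0$ and every Borel set $A\subset\Delta_T$ with $\mu(A)>0$,
\[
\limsup_{n\to\infty}\frac{\gamma_n}{\ell_n}\,\xi_n(A)=L_A\quad\text{a.s.}
\]
\end{theorem}

Part $(ii)$ applies when $\rho_n\to c$, in which case $\gamma_n\sim\log\log\log n$. It also applies when $\rho_n$ diverges more slowly than $\log\log n$.

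\subsection{Divergence regime}

\begin{theorem}\label{t:slln}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] $\xi_n/\rho_n$ converges almost surely in $M_+(\Delta^\circ)$ to a nonzero deterministic Radon measure.
\item[(b)] $f\in L^p$ and $\kappa=0$.
\item[(c)] $f\in L^p$ and, outside a single null set,
\[
\frac{\xi_{n,r_n'}}{\rho(n,r_n')}\to\mu\quad\text{in }M_+(\Delta)
\]
for every sequence $r_n'\ge r_n$ with $n(r_n')^d\to0$.
\end{enumerate}
Moreover, if $f\in L^p$, then $\E[\xi_n]/\rho_n\to\mu$ in total variation on each $\Delta_T$, with no condition on $\kappa$.
\end{theorem}

Since the null set in (c) is common to all the sequences, the radii $r_n'$ may depend on the data. The next theorem describes what happens when $\kappa>0$.

\begin{theorem}\label{t:cluster}
Let $f\in L^p$ and $\rho_n\to\infty$.

$(i)$ If $\kappa<\infty$, then almost surely $(\xi_n/\rho_n)$ is relatively compact in $M_+(\Delta)$, and its set of limit points is $\{\nu:I(\nu)\le\kappa\}$.

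$(ii)$ If $\kappa=\infty$, then almost surely $(\xi_n/\rho_n)$ is not relatively compact, and its set of limit points is the closure of $\{\nu:I(\nu)<\infty\}$.
\end{theorem}

\begin{remark}
Comparison with $\sum_j j^{-b}$, $b>1$, gives
\[
\kappa\le\limsup_{n\to\infty}\frac{\log\log n}{\rho_n}.
\]
Equality holds if $\rho_n$ is nondecreasing, since then $\sum_je^{-a\lo_j}<\infty$ implies $je^{-a\lo_j}\to0$. Thus the strong law fails for the regularly varying radii defined by $\rho_n=\log\log n$, even when $f$ is uniform on a cube.

Without monotonicity, the series cannot be replaced by a growth rate. For large $n$, take $\rho_n=\log\log\log n$ on the blocks $j=\lceil e^{e^l}\rceil$, $l\ge1$, and $\rho_n=\log n$ elsewhere. Then $\kappa=0$, although $\liminf\rho_n/\log\log n=0$.
\end{remark}

\begin{remark}
For $0<\vartheta s\le t<\infty$ and $A=[0,s]\times(t,\infty]$, the count $\xi_n(A)$ is the persistent Betti number $\beta_{k,n}(s,t)$. Dilation by $w$ multiplies $\mu$-measures by $w^{d(p-1)}$. Hence $\mu$ gives no mass to horizontal or vertical lines, and $\mu(\partial A)=0$. Under (b), therefore, $\beta_{k,n}(s,t)/\rho_n\to\mu(A)$ a.s.

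Now let $f\in L^p$, $\vartheta=1$, $\rho_n\sim c\log\log n$ and $\mu(A)>0$. Theorem \ref{t:cluster}, \eqref{e:entropy} and Jensen's inequality show that the limit points of $\beta_{k,n}(s,t)/(\mu(A)\rho_n)$ almost surely form the interval
\[
\big\{x\ge0:\ c\,\mu(A)\,(x\log x-x+1)\le1\big\}.
\]
\end{remark}

\subsection{Vanishing regime}

Let $m_*$ be the supremum of the integers $m\ge0$ for which $\sum_j\hi_j^{\,m}=\infty$.

\begin{theorem}\label{t:vanishing}
Let $f\in L^p$, $\rho_n\to0$ and $T>0$.

$(i)$ Uniformly over measurable $\Psi:M_+(\Delta)\to[-1,1]$ that vanish at the null measure,
\[
\rho_n^{-1}\,\E\big[\Psi(\xi_n|_{\Delta_T})\big]\to C_f\int\Psi\big(D(0,\by)|_{\Delta_T}\big)\,d\by .
\]

$(ii)$ For every Borel set $A\subset\Delta_T$ with $\mu(A)>0$,
\[
\limsup_{n\to\infty}\xi_n(A)=m_*L_A\quad\text{a.s.}
\]
In particular, $\xi_n$ tends to the null measure almost surely if and only if $\sum_j\hi_j<\infty$.
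\end{theorem}

Part $(i)$ is a total variation counterpart of the $\mathcal M_0$-limit in \cite{Owada}.

\section{Proof}\label{s:proof}

Fix $T>0$ and put $R=2pT$. Test functions are bounded, measurable, and zero outside $\Delta_T$. The letter $C$ denotes constants that depend only on $d,p,T,f$ and on the test functions in use. We write $f^*$ for the maximal function of $f$; see the Appendix.

A \emph{$t$-cluster} of a finite set $\Z\subset\R^d$ is a subset $\Y$ with $|\Y|=p$ and $\diam\Y\le t$ that lies at distance greater than $t$ from $\Z\setminus\Y$. Distinct $t$-clusters are disjoint. Let $\K(\Z,t)$ be the set of $t$-clusters, and put
\[
W(\Z,t)=\sum_{z\in\Z}N_z^{p-2}\,\one\{N_z>p\},\qquad N_z=|\Z\cap B(z,pt)|.
\]
This integer is nondecreasing in both $\Z$ and $t$.

\begin{lemma}\label{l:det}
Let $\Z\subset\Z'$ be finite sets and let $t\ge R$.

$(i)$ All but at most $W(\Z',t)$ of the $t$-clusters of $\Z$ are $t$-clusters of $\Z'$.

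$(ii)$ On $\Delta_T$, the difference
\[
D(\Z)-\sum_{\Y\in\K(\Z',t),\ \Y\subset\Z}D(\Y)
\]
is a nonnegative measure of mass at most $2^{p+1}W(\Z',t)$.
\end{lemma}

\begin{proof}
$(i)$ Suppose $\Y$ is a $t$-cluster of $\Z$ but not of $\Z'$. Then some $z\in\Y$ lies within distance $t$ of $\Z'\setminus\Y$, so $B(z,t)$ contains more than $p$ points of $\Z'$. Different clusters give different points $z$.

$(ii)$ First let $\Z'=\Z$. Up to time $t$, the filtration is the disjoint union of the filtrations of the components of $\C(\Z,t)$. So the barcodes truncated at $t$ add up over these components. Call a component small if it has at most $p$ vertices. By Lemma \ref{l:minimal}$(i)$, an interval of a small component that is born by time $T$ dies by time $t$. It is therefore also an interval of $\Z$. Every $t$-cluster is a small component, and by Lemma \ref{l:minimal}$(ii)$ no other small component has $D(\Y)(\Delta_T)>0$.

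The number of remaining intervals born by time $T$ is at most the number of $k$-simplices in the components that are not small. A vertex $z$ of such a component has $N_z>p$, and it belongs to at most $N_z^k\le N_z^{p-2}$ $k$-simplices. So the difference is nonnegative, with mass at most $W(\Z,t)$.

In general, a $t$-cluster of $\Z'$ contained in $\Z$ is a $t$-cluster of $\Z$. By $(i)$, the other $t$-clusters of $\Z$ contribute mass at most $2^pW(\Z',t)$.
\end{proof}

Let $\Gamma_1<\Gamma_2<\cdots$ be the arrival times of a unit rate Poisson process independent of $(X_i)$. The points $(\Gamma_i,X_i)$ form a Poisson process with intensity $dv\,f(x)\,dx$. Put $\PP_u=\{X_i:\Gamma_i\le u\}$. Then $\X_n=\PP_{\Gamma_n}$, and $\Gamma_n/n\to1$ a.s. We abbreviate
\[
W_{u,r}=W(\PP_u,Rr),\qquad K_{u,r}=|\K(\PP_u,Rr)|,\qquad \rho=\rho(u,r),\qquad \eps=ur^d .
\]
Note that $\rho=r^{-d}\eps^p$.

\begin{lemma}\label{l:crowd}
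Let $f\in L^p$. As $\eps_0\downarrow0$,
\[
\sup_{ur^d\le\eps_0}\frac{\E[W_{u,r}]}{\rho(u,r)}\to0
\qquad\text{and}\qquad
\sup_{ur^d\le\eps_0}\frac{W_{u,r}}{\rho(u,r)}\to0\quad\text{a.s.}
\]
\end{lemma}

\begin{proof}
Tile $\R^d$ by cubes $Q$ of side $pRr$, and let $Q^*$ be the concentric cube of triple side. The count $N_Q=|\PP_u\cap Q^*|$ is Poisson with mean $\lambda_Q=u\int_{Q^*}f$. With $g(m)=m^{p-1}\one\{m>p\}$, we have
\[
W_{u,r}\le V:=\sum_Qg(N_Q).
\]
Let $\omega(\lambda)=\min\{\lambda^{p+1},\lambda^{p-1}\}$. Treating $\lambda_Q\le1$ and $\lambda_Q>1$ separately gives
\[
\E[g(N_Q)]\le C\omega(\lambda_Q),\qquad \E[g(N_Q)^2]\le C\omega(\lambda_Q)(1+\lambda_Q)^{p-1}.
\]
H\"older's inequality gives $\lambda_Q\le C\rho^{1/p}$. Also, $\lambda_Q\le C\eps f^*(x)$ for every $x\in Q$. Hence
\[
\sum_Q\omega(\lambda_Q)\le Cr^{-d}\int\omega\big(\eps f^*(x)\big)\,dx=C\rho J(\eps),
\]
where
\[
J(\eps)=\int(f^*)^p\min\{\eps f^*,(\eps f^*)^{-1}\}\,dx .
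\]
Each $N_Q$ is independent of all but $5^d$ of these counts, so
\begin{equation}\label{e:V}
\E[V]\le C\rho J(\eps),\qquad \Var(V)\le C(1+\rho)^{1-1/p}\rho J(\eps).
\end{equation}
Since $f^*\in L^p$, dominated convergence gives $J(\eps)\to0$ as $\eps\to0$. This proves the first claim.

For every $y>0$ we have $\sum_{\alpha\in\mathbb Z}\min\{2^\alpha y,(2^\alpha y)^{-1}\}\le4$. Therefore
\begin{equation}\label{e:J}
\sum_{\alpha\in\mathbb Z}J(2^\alpha)\le4\int(f^*)^p<\infty .
\end{equation}
Fix $\delta>0$, and take $\eps_1$ so small that $\E[V]\le\delta\rho/2$ whenever $\eps\le\eps_1$. Apply Markov's inequality if $\rho<1$, recalling that $V$ is an integer, and Chebyshev's inequality if $\rho\ge1$. By \eqref{e:V},
\[
\P(W_{u,r}>\delta\rho)\le C_\delta\min\{\rho,\rho^{-1/p}\}\,J(\eps),\qquad\eps\le\eps_1 .
\]
Now let $u=2^i$ and $r^d=2^{-j}$ with $i,j\in\mathbb Z$. Then $\eps=2^{i-j}$ and $\rho=2^{pi-(p-1)j}$. The map $(i,j)\mapsto(i-j,\,pi-(p-1)j)$ is a bijection of $\mathbb Z^2$. By \eqref{e:J}, the last bound is thus summable over \emph{all} such pairs with $\eps\le\eps_1$.

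Almost surely, then, only finitely many of these pairs have $W_{u,r}>\delta\rho$. So none does once $\eps$ is below some random positive level. For general $(u,r)$, round $u$ and $r^d$ up to powers of $2$. This does not decrease $W_{u,r}$, and it multiplies $\eps$ and $\rho$ by bounded factors.
\end{proof}

A \emph{kernel} is a bounded measurable symmetric function $G(\bv,\bx)$ of $p$ marked points $(v_i,x_i)\in[0,1]\times\R^d$ that is invariant under common translations of the $x_i$ and vanishes when $\diam\bx>R$. By Lemma \ref{l:minimal}, $h_\phi$ is a kernel for every test function $\phi$.

Let $S_{u,r}(G)$ be the sum, over $\Y\in\K(\PP_u,Rr)$, of $G$ evaluated at the marked points $(\Gamma_i/u,X_i/r)$, $X_i\in\Y$. Define also
\begin{align*}
\langle G\rangle&=\iint G\big(\bv,(0,\by)\big)\,d\by\,d\bv,\\
d\sigma_{u,r}&=\frac{u^p}{p!}\,\one\{\diam\bx\le Rr\}\prod_{i=1}^pf(x_i)\,d\bx\,d\bv .
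\end{align*}
In integrals against $\sigma_{u,r}$, kernels are evaluated at $(\bv,\bx/r)$.

Suppose $f\in L^p$. The function $(z_2,\dots,z_p)\mapsto\int f(x)\prod_{i=2}^p f(x+z_i)\,dx$ is bounded and continuous, by H\"older's inequality and the continuity of translations in $L^p$. A change of variables therefore gives, uniformly over kernels with $\|G\|_\infty\le1$,
\begin{equation}\label{e:sigma}
\int|G|\,d\sigma_{u,r}\le C\rho\langle|G|\rangle,\qquad
\frac1\rho\int G\,d\sigma_{u,r}\to C_f\langle G\rangle\quad(r\to0).
\end{equation}
Integrating out $x_2,\dots,x_p$ and using $f\le f^*$ a.e., we also get
\begin{equation}\label{e:err}
\frac1\rho\int\min\{1,\eps f^*(x_1)\}\,d\sigma_{u,r}\le C\int(f^*)^p\min\{1,\eps f^*\}\to0\quad(\eps\to0).
\end{equation}
Since clusters are disjoint, Mecke's formula and \eqref{e:sigma} give
\begin{equation}\label{e:fact}
\P(K_{u,r}\ge m)\le\E\binom{K_{u,r}}m\le\frac{(C\rho)^m}{m!},\qquad m\ge1 .
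\end{equation}

\begin{lemma}\label{l:laplace}
Let $G$ be a kernel and $\psi(\tau)=\log\E[e^{\tau S_{u,r}(G)}]$.

$(i)$ For any nonnegative integrable $f$ and any $\tau\in\R$,
\[
\psi'(\tau)=\int Ge^{\tau G}\,\pi_\tau(\bx)\,d\sigma_{u,r},
\]
where $0\le1-\pi_\tau(\bx)\le\min\{1,\,Ce^{(3^d+1)|\tau|\|G\|_\infty}\eps f^*(x_1)\}$.

$(ii)$ If $f\in L^p$, then $\psi(1)/\rho\to C_f\langle e^G-1\rangle$ as $\eps\to0$, uniformly in $u\ge1$.

$(iii)$ If $f\notin L^p$, $G\ge0$ and $\langle G\rangle>0$, then $\psi(-1)/\rho\to-\infty$ as $\eps\to0$, uniformly in $u\ge1$.
\end{lemma}

\begin{proof}
$(i)$ Write $S=S_{u,r}(G)$. Since $|S|\le\|G\|_\infty|\PP_u|$, all exponential moments of $S$ are finite. Let $\P_\tau$ be the law with density $e^{\tau S-\psi(\tau)}$. Let $\pi_\tau(\bx)$ be the $\P_\tau$-probability that no point of $\PP_u$ lies within distance $Rr$ of $\bx$.

Add to the process $p$ marked points $(u\bv,\bx)$ with $\diam\bx\le Rr$. They form a cluster exactly when no point of $\PP_u$ lies within distance $Rr$ of $\bx$. In that case all other clusters are unchanged, so $S$ increases by exactly $G(\bv,\bx/r)$. Mecke's formula applied to $\E[Se^{\tau S}]$ now gives the identity for $\psi'$.

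Adding a single point $x$ creates at most one cluster. It destroys at most $3^d$ clusters, because each destroyed cluster meets $B(x,Rr)$ and distinct clusters are more than $Rr$ apart. So $S$ changes by at most $(3^d+1)\|G\|_\infty$. With $B=B(x_1,2Rr)$, Mecke's formula for one point gives
\[
1-\pi_\tau(\bx)\le\E_\tau\big[|\PP_u\cap B|\big]\le e^{(3^d+1)|\tau|\|G\|_\infty}\,u\int_Bf .
\]
Finally, $u\int_Bf\le C\eps f^*(x_1)$.

$(ii)$ Integrate $(i)$ over $0\le\tau\le1$. By \eqref{e:err}, we get $\psi(1)=\int(e^G-1)\,d\sigma_{u,r}+o(\rho)$. Since $r^d\le\eps$, we may apply \eqref{e:sigma}.

$(iii)$ Let $f_b=f\one\{f^*\le b\}$. This function is bounded and integrable, so it lies in $L^p$. For small $\eps$, we have $\pi_\tau\ge1/2$ whenever $|\tau|\le1$ and $f^*(x_1)\le b$. Integrate $(i)$ over $-1\le\tau\le0$, bound $f$ from below by $f_b$, and use \eqref{e:sigma} for $f_b$. This gives
\[
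\limsup\,\psi(-1)/\rho\le-\tfrac12C_{f_b}\langle1-e^{-G}\rangle .
\]
Since $f^*<\infty$ a.e., we have $C_{f_b}\to\infty$ as $b\to\infty$.
\end{proof}

We record two consequences for $f\in L^p$. The first compares $\xi_n$ with a statistic that depends only on a window of arrival times. For $0<\eta<1/4$, let $u_n=n/(1-\eta)$ and
\begin{align*}
\Q_n&=\{X_i:\eta u_n<\Gamma_i\le(1-2\eta)u_n\},\\
S_n^\eta(\phi)&=\sum_{\Y\in\K(\Q_n,Rr_n)}h_\phi(\Y/r_n).
\end{align*}
The set $\Q_n$ has the law of $\PP_{(1-3\eta)u_n}$, so Lemma \ref{l:laplace}$(ii)$ gives
\begin{equation}\label{e:window}
\frac1{\rho_n}\log\E\big[e^{S_n^\eta(\phi)}\big]\to c_\eta\Lambda(\phi),\qquad c_\eta=\Big(\frac{1-3\eta}{1-\eta}\Big)^p .
\end{equation}
Let $B_\eta$ be the kernel indicating that $\diam\bx\le R$ and that some $v_i\notin(\eta,1-2\eta]$. Then $\langle B_\eta\rangle\le C\eta$. Almost surely, $\Q_n\subset\X_n\subset\PP_{u_n}$ for large $n$. Using Lemma \ref{l:det}, compare both $\xi_n(\phi)$ and $S_n^\eta(\phi)$ with the sum over the clusters of $\PP_{u_n}$ that are contained in $\Q_n$. For such $n$, this yields
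\begin{equation}\label{e:compare}
|\xi_n(\phi)-S_n^\eta(\phi)|\le C\big(W_{u_n,r_n}+S_{u_n,r_n}(B_\eta)\big).
\end{equation}

For the second consequence, let $A\subset\Delta_T$ with $\mu(A)>0$. The kernel $\chi=\one\{h_A=L_A\}$ has $\langle\chi\rangle>0$, because $h_A$ is bounded and integer-valued. By absolute continuity, almost surely $h_A(\Y/r_n)\le L_A$ for all $n$ and all $p$-point subsets $\Y$ of the sample. Lemma \ref{l:det}$(ii)$ with $t=Rr/r_n$ then gives
\begin{equation}\label{e:count}
\xi_n(A)\le L_AK_{u,r}+2^{p+1}W_{u,r}\quad\text{whenever }\X_n\subset\PP_u\text{ and }r\ge r_n .
\end{equation}

\subsection{Proof of Theorem \ref{t:poisson}}

$(i)$ Let $0\le\phi\in C_K(\Delta)$, and choose $T$ so that $\phi$ vanishes outside $\Delta_T$. Both terms on the right of \eqref{e:compare} are integers. Their means are $o(1)$ and at most $C\eta\rho_n$, by Lemma \ref{l:crowd} and by Mecke's formula with \eqref{e:sigma}. Hence
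\[
\limsup_{n\to\infty}\P\big(\xi_n(\phi)\ne S_n^\eta(\phi)\big)\le Cc\eta .
\]
Apply \eqref{e:window} to $-\phi$ and let $\eta\downarrow0$. We obtain $\E[e^{-\xi_n(\phi)}]\to e^{c\Lambda(-\phi)}$, which is the Laplace functional of the stated limit.

$(ii)$ Put $a_n=\ell_n/\gamma_n$. Then $a_n\to\infty$ and $\log(a_n/\rho_n)=\gamma_n-\log\gamma_n\sim\gamma_n$. In particular, $\rho_n=o(a_n)$.

For the upper bound, attach to $n$ the powers of two $u\in[2n,4n)$ and $r\in[r_n,2r_n)$. For $x>1$ and large $n$, \eqref{e:fact} gives
\[
\P(K_{u,r}\ge xa_n)\le(C\rho_n/a_n)^{xa_n}=e^{-(x+o(1))\ell_n}.
\]
Eventually $e^{-\ell_n}\le\rho_n\le\ell_n$, so the $j$th block produces only $O(\log j)$ different pairs $(u,r)$. For each pair it suffices to consider the $n$ with the smallest $a_n$. The probability that $K_{u,r}\ge xa_n$ for some $n$ in the $j$th block is therefore at most $j^{-x+o(1)}$, which is summable. By \eqref{e:count} and Lemma \ref{l:crowd}, we conclude that $\limsup\xi_n(A)/a_n\le L_A$ a.s.

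For the lower bound, fix $b$ with $C_{f_b}>0$, where $f_b=f\one\{f^*\le b\}$. For $n=2^j$, let $S_j$ count the $Rr_n$-clusters $\Y$ of
\[
\{X_i:\ n/4<\Gamma_i\le n/2,\ f^*(X_i)\le b\}
\]
that satisfy $\chi(\Y/r_n)=1$. The $S_j$ are independent. Let $\psi$ be the cumulant generating function of $S_j$.

We apply Lemma \ref{l:laplace}$(i)$ to $f_b$, whose maximal function is at most $b$. Here $nr_n^d=(\rho_n/n)^{1/(p-1)}$ decays polynomially, while $e^{\gamma_n}=(\log n)^{o(1)}$. Together with \eqref{e:sigma}, this gives
\[
\psi'(\tau)=(1+o(1))\,c_0\rho_ne^\tau\quad\text{uniformly for }0\le\tau\le2\gamma_n ,
\]
where $c_0=4^{-p}C_{f_b}\langle\chi\rangle>0$.

Let $0<\delta<x$ with $x+\delta<1$, and put $\tau_n=\log(xa_n/(c_0\rho_n))\sim\gamma_n$. For each fixed real $z$,
\[
\frac{\psi(\tau_n+z)-\psi(\tau_n)}{a_n}\to x(e^z-1).
\]
By Chernoff's bound, $S_j/a_n\to x$ in probability under the law tilted by $e^{\tau_nS_j}$. Undoing the tilt and using $\psi(\tau_n)\ge0$, we get for large $j$
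\[
\P\big(S_j\ge(x-\delta)a_n\big)\ge\tfrac12e^{-(x+\delta)\tau_na_n}=j^{-(x+\delta)+o(1)} .
\]
This is not summable, so $S_j\ge(x-\delta)a_n$ infinitely often, almost surely. For large $j$ we have $\PP_{n/2}\subset\X_n\subset\PP_{2n}$, and Lemma \ref{l:det} gives
\[
\xi_n(A)\ge L_A(S_j-W_{2n,r_n}).
\]
By Lemma \ref{l:crowd}, $W_{2n,r_n}=o(a_n)$ a.s. Let $\delta\downarrow0$ and $x\uparrow1$ to finish. \qed

\subsection{Proof of Theorems \ref{t:slln} and \ref{t:cluster}}

In Steps 1--3 we assume that $f\in L^p$ and $\rho_n\to\infty$. Note that $\kappa<\infty$ implies $\rho_n\to\infty$.

\medskip
\noindent\emph{Step 1: the upper bound.}
Suppose $\kappa<\infty$, and let $\phi\in C_K(\Delta)$ vanish outside $\Delta_T$. We show that almost surely, for all sequences $(r_n')$ as in (c),
\begin{equation}\label{e:upper}
\limsup_{n\to\infty}\frac{\xi_{n,r_n'}(\phi)}{\rho(n,r_n')}\le\Lambda(\phi)+\kappa .
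\end{equation}
For $1<q<2$, define the kernel
\[
G_q(\bv,\bx)=\begin{cases}\sup_{1\le w\le q}h_\phi(w\bx),&\text{if }\max_iv_i\le q^{-3},\\[2pt]
2^p\|\phi\|_\infty\one\{\diam\bx\le R\},&\text{otherwise.}\end{cases}
\]
Dilating $\bx$ dilates its diagram, so $w\mapsto h_\phi(w\bx)$ is continuous. By dominated convergence, $\Lambda_q:=C_f\langle e^{G_q}-1\rangle\to\Lambda(\phi)$ as $q\downarrow1$.

Attach to $(n,r_n')$ the powers of $q$ given by $u\in[qn,q^2n)$ and $r\in[r_n',qr_n')$. Almost surely, $\PP_{u/q^3}\subset\X_n\subset\PP_u$ for large $n$. For such $n$, Lemma \ref{l:det}$(ii)$ with $t=Rr/r_n'$ gives
\begin{equation}\label{e:envelope}
\xi_{n,r_n'}(\phi)\le S_{u,r}(G_q)+CW_{u,r}.
\end{equation}
Moreover, $1\le\rho(u,r)/\rho(n,r_n')\le q^{2p+d(p-1)}$.

Let $a>\kappa$ and $\delta>0$. By Lemma \ref{l:laplace}$(ii)$ and Markov's inequality, there is $\eps_1>0$ such that
\begin{equation}\label{e:chernoff}
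\P\big(S_{u,r}(G_q)>(\Lambda_q+a+\delta)\rho(u,r)\big)\le e^{-a\rho(u,r)}
\end{equation}
whenever $u\ge1$ and $ur^d\le\eps_1$.

Consider all pairs $(u,r)$ of powers of $q$ such that $qn\le u<q^2n$ and $r\ge r_n$ for some $n$ in the $j$th block. The number of values of $u$ is bounded in terms of $q$. For each of them, the values $\rho(u,r)$ are at least $\lo_j$ and lie in a geometric progression of ratio at least $q$. If $\lo_j\ge1$, the sum of $e^{-a\rho(u,r)}$ over these pairs is therefore at most
\[
C_q\sum_{l\ge0}e^{-aq^l\lo_j}\le C_{q,a}\,e^{-a\lo_j}.
\]
For the finitely many other $j$ the sum is still finite. Since $a>\kappa$, the total over all $j$ is finite.

Almost surely, then, the event in \eqref{e:chernoff} occurs for only finitely many of these pairs with $ur^d\le\eps_1$. This statement does not involve $(r_n')$. Combine it with \eqref{e:envelope} and Lemma \ref{l:crowd}. Letting $q\downarrow1$, $a\downarrow\kappa$ and $\delta\downarrow0$ along sequences proves \eqref{e:upper}.

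Choose a countable family in $C_K(\Delta)$ with two properties. It contains a majorant of each $\one_{\Delta_T}$, and every $\phi\in C_K(\Delta)$ is a uniform limit of members supported in a common compact set. Apply \eqref{e:upper} to this family. Almost surely, for all $(r_n')$, the normalized diagrams are relatively compact and every limit point $\nu$ has $I(\nu)\le\kappa$. Since $\{I=0\}=\{\mu\}$, this proves (b)$\Rightarrow$(c), and also Theorem \ref{t:cluster} for $\kappa=0$.

\medskip
\noindent\emph{Step 2: the lower bound.}
Let $I(\nu)<a<\kappa$. We show that $\nu$ is almost surely a limit point of $(\xi_n/\rho_n)$.

The terms $e^{-a\lo_j}$ tend to zero and have infinite sum. So we can choose disjoint finite sets of indices such that the terms in the $l$th set are at most $2^{-l}$ and have sum in $[1,2]$. The union $\mathcal J$ of these sets satisfies
\begin{equation}\label{e:thin}
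\sum_{j\in\mathcal J}e^{-a\lo_j}=\infty,\qquad\sum_{j\in\mathcal J}e^{-2a\lo_j}<\infty .
\end{equation}
Let $n_j$ be an index in the $j$th block with $\rho_{n_j}=\lo_j$. Fix $\phi_1,\dots,\phi_l\in C_K(\Delta)$ vanishing outside $\Delta_T$, and fix $\delta\in(0,1/4)$.

Choose $\tau$ with $\tau\delta>2a+2$. Then choose $\eta<\delta$ so small that $C_f\langle e^{\tau B_\eta}-1\rangle\le1$. By Lemma \ref{l:laplace}$(ii)$ and Markov's inequality, for large $n$,
\[
\P\big(S_{u_n,r_n}(B_\eta)>\delta\rho(u_n,r_n)\big)\le e^{-2a\rho_n}.
\]
By \eqref{e:thin}, \eqref{e:compare} and Lemma \ref{l:crowd}, it follows that almost surely
\begin{equation}\label{e:close}
\max_i|\xi_{n_j}(\phi_i)-S_{n_j}^\eta(\phi_i)|\le C\delta\rho_{n_j}\quad\text{for all large }j\in\mathcal J .
\end{equation}

The function $(\tau_1,\dots,\tau_l)\mapsto\Lambda(\sum_i\tau_i\phi_i)$ is finite and differentiable. Its Legendre transform at $(\nu(\phi_i))_i$ is at most $I(\nu)<a$. We apply \eqref{e:window} and the G\"artner--Ellis theorem with speed $c_\eta\rho_n\le\rho_n$. It shows that the events
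\[
A_j=\Big\{\max_i\Big|\frac{S_{n_j}^\eta(\phi_i)}{c_\eta\rho_{n_j}}-\nu(\phi_i)\Big|<\delta\Big\}
\]
satisfy $\P(A_j)\ge e^{-a\lo_j}$ for large $j$.

Take an integer $m$ with $2^{m-1}\eta\ge1$. For $j$ in a fixed residue class modulo $m$, the time windows defining $\Q_{n_j}$ are disjoint, so the $A_j$ are independent. By \eqref{e:thin}, the sum of $\P(A_j)$ over $j\in\mathcal J$ diverges along one of these classes. Thus almost surely $A_j$ occurs for infinitely many $j\in\mathcal J$. By \eqref{e:close} and $1-c_\eta\le C\delta$,
\[
\liminf_{n\to\infty}\max_i\big|\xi_n(\phi_i)/\rho_n-\nu(\phi_i)\big|\le C_\nu\delta\quad\text{a.s.},
\]
where $C_\nu$ does not depend on $\delta$. Countably many test functions determine the vague topology, so $\nu$ is almost surely a limit point.

The set of limit points is closed, and $\{I<\kappa\}$ is separable. Hence almost surely the set of limit points contains the closure of $\{I<\kappa\}$. Suppose $0<\kappa<\infty$ and $I(\nu)\le\kappa$. By convexity, $I((1-\delta)\nu+\delta\mu)<\kappa$ for $0<\delta<1$, so $\nu$ lies in this closure. With Step 1, this proves Theorem \ref{t:cluster}$(i)$.

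\medskip
\noindent\emph{Step 3: the case $\kappa=\infty$.}
For $\phi\in C_K(\Delta)$, define the Radon measure
\[
\nu_\phi=C_f\int e^{h_\phi(0,\by)}D(0,\by)\,d\by .
\]
It is the derivative of the convex functional $\Lambda$ at $\phi$. Therefore
\begin{equation}\label{e:tilt}
I(\nu_\phi)=\nu_\phi(\phi)-\Lambda(\phi)<\infty .
\end{equation}
Let $\mathcal C$ be the closure of $\{I<\infty\}$. By Step 2, almost surely all its elements are limit points. If $\phi\ge0$ and $\mu(\phi)>0$, then $\nu_{\tau\phi}(\phi)\to\infty$ as $\tau\to\infty$. So the sequence is not relatively compact.

The set $\mathcal C$ is closed and convex. By the Hahn--Banach theorem and second countability, its complement is a countable union of sets $\{\nu:\nu(\phi)>c\}$ that are disjoint from $\mathcal C$. For such a pair $(\phi,c)$, \eqref{e:tilt} gives
\[
C_f\int h_\phi e^{\tau h_\phi}\,d\by=\nu_{\tau\phi}(\phi)\le c\quad\text{for all }\tau>0 .
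\]
Letting $\tau\to\infty$ shows that $h_\phi\le0$ a.e.\ and that $c\ge0$. Almost surely, then, $h_\phi(\Y/r_n)\le0$ for all $n$ and all $p$-point subsets $\Y$ of the sample. By Lemmas \ref{l:det} and \ref{l:crowd}, for large $n$,
\[
\xi_n(\phi)\le CW_{2n,r_n}=o(\rho_n).
\]
No limit point has $\nu(\phi)>c$, and Theorem \ref{t:cluster}$(ii)$ follows.

\medskip
\noindent\emph{Step 4: necessity.}
Clearly (c) implies (a). Assume (a), with limit $\nu$, and choose $0\le\phi\in C_K(\Delta^\circ)$ with $\nu(\phi)>0$.

First, $\liminf\rho_n>0$. Indeed, $\xi_n(\operatorname{supp}\phi)$ is an integer and is almost surely $O(\rho_n)$. Along a subsequence with $\rho_n\to0$ it would eventually vanish, which contradicts $\nu(\phi)>0$.

Second, $f\in L^p$. Suppose not. Take the compact set $A\subset\Delta^\circ$ from Lemma \ref{l:minimal}$(iii)$, choose $T$ with $A\subset\Delta_T$, and let $G=h_A\one\{\max_iv_i\le1/4\}$. Almost surely $\PP_{n/2}\subset\X_n\subset\PP_{2n}$ for large $n$, and then $\xi_n(A)\ge S_{2n,r_n}(G)$ by Lemma \ref{l:det}$(ii)$. By Lemma \ref{l:laplace}$(iii)$ and $\liminf\rho_n>0$, for every $x>0$,
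\[
\P\big(S_{2n,r_n}(G)\le x\rho_n\big)\le e^{x\rho_n}\,\E\big[e^{-S_{2n,r_n}(G)}\big]\to0 .
\]
So $\xi_n(A)/\rho_n\to\infty$ in probability, which contradicts (a).

Third, $\rho_n\to\infty$. Otherwise $\rho_n\to c\in(0,\infty)$ along a subsequence, and the proof of Theorem \ref{t:poisson}$(i)$ applies along it. Thus $\xi_n(\phi)$ converges in distribution to a variable with an atom at zero. But (a) forces it to converge to $c\nu(\phi)>0$.

Finally, suppose that $\kappa>0$. Choose $0\le\phi'\in C_K(\Delta^\circ)$ with $\mu(\phi')>0$. By \eqref{e:tilt}, $I(\nu_{\tau\phi'})<\kappa$ for small $\tau>0$. By Step 2, both $\mu$ and $\nu_{\tau\phi'}$ are limit points. Since $\nu_{\tau\phi'}(\phi')>\mu(\phi')$, this contradicts (a). Hence (b) holds.

\medskip
\noindent\emph{Step 5: the mean.}
Let $f\in L^p$, with no condition on $\rho_n$. The event $\{\Gamma_n\le2n\}$ is independent of $\X_n$ and has probability at least $1/2$. So Lemma \ref{l:crowd} gives
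\begin{equation}\label{e:binW}
\E[W(\X_n,Rr_n)]\le2\,\E[W_{2n,r_n}]=o(\rho_n).
\end{equation}
A fixed $p$-tuple $\bx$ with $\diam\bx\le Rr_n$ lies within distance $Rr_n$ of one of $n-p$ sample points with probability at most $\min\{1,Cnr_n^df^*(x_1)\}$. Also $\binom np\sim n^p/p!$. Hence \eqref{e:sigma} and \eqref{e:err} give
\begin{equation}\label{e:binmean}
\frac1{\rho_n}\,\E\Big[\sum_{\Y\in\K(\X_n,Rr_n)}G(\Y/r_n)\Big]\to C_f\langle G\rangle ,
\end{equation}
uniformly over kernels with $\|G\|_\infty\le1$ that do not depend on $\bv$. Take $G=2^{-p}h_\phi$ with $\|\phi\|_\infty\le1$, and use Lemma \ref{l:det}$(ii)$ and \eqref{e:binW}. This proves the last assertion of Theorem \ref{t:slln}. \qed

\subsection{Proof of Theorem \ref{t:vanishing}}

$(i)$ Let $G(\bx)=\Psi(D(\bx)|_{\Delta_T})$, which is a kernel. Put $K=|\K(\X_n,Rr_n)|$ and $W=W(\X_n,Rr_n)$. By Lemma \ref{l:det}$(ii)$, the quantities $\Psi(\xi_n|_{\Delta_T})$ and $\sum_{\Y\in\K(\X_n,Rr_n)}G(\Y/r_n)$ agree when $W=0$ and $K\le1$. They always differ by at most $1+K$. So their difference is bounded by $2W+2K(K-1)$.

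Distinct clusters use disjoint sets of independent points, so \eqref{e:sigma} gives $\E[K(K-1)]\le C\rho_n^2=o(\rho_n)$. The claim follows from \eqref{e:binW} and \eqref{e:binmean}.

$(ii)$ For the upper bound, suppose $m_*<\infty$. For the $j$th block, let $u=2^{j+2}$ and let $r$ be the largest $r_n$ in the block. Then $ur^d\to0$ and $\rho(u,r)\le4^p\hi_j\to0$. Since $W_{u,r}$ is an integer, Lemma \ref{l:crowd} shows that it vanishes for large $j$, almost surely. By \eqref{e:fact}, the probability that $K_{u,r}>m_*$ is $O(\hi_j^{\,m_*+1})$, which is summable. Now \eqref{e:count} gives $\limsup\xi_n(A)\le m_*L_A$ a.s.

For the lower bound, let $m$ be an integer with $1\le m\le m_*$. Let $n=n_j$ be an index in the $j$th block with $\rho_n=\hi_j$. Split $(n/4,n/2]$ into $m$ equal intervals. The points arriving in these intervals form independent copies of $\PP_{n/(4m)}$. By Lemma \ref{l:laplace}$(ii)$ and $\rho_n\to0$, there is $c_1>0$ such that for large $j$,
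\[
\P\big(S_{n/(4m),r_n}(\chi)\ge1\big)\ge1-\E\big[e^{-S_{n/(4m),r_n}(\chi)}\big]\ge c_1\hi_j .
\]
So, with probability at least $(c_1\hi_j)^m$, each of the $m$ copies contains a $p$-point set $\Y$ with $\chi(\Y/r_n)=1$. These events are independent for $j$ of the same parity, and $\sum_j\hi_j^{\,m}=\infty$. Almost surely, therefore, infinitely many of them occur.

For large $j$ we have $\PP_{n/2}\subset\X_n\subset\PP_{2n}$ and $W_{2n,r_n}=0$. The $m$ disjoint sets, each of diameter at most $Rr_n$, are then clusters of $\PP_{2n}$. Lemma \ref{l:det}$(ii)$ gives $\xi_n(A)\ge mL_A$, as required.

The last assertion follows by taking $A=\Delta_T$ for every $T$, since $m_*=0$ exactly when $\sum_j\hi_j<\infty$. \qed

\section{Appendix}

We first state the three standard results used above.

\smallskip
\noindent\emph{The maximal theorem} \cite[Chapter I]{Stein}. For nonnegative $f\in L^1(\R^d)$, let
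\[
f^*(x)=\sup_{t>0}\frac1{|B(x,t)|}\int_{B(x,t)}f .
\]
Then $f\le f^*<\infty$ a.e. If $f\in L^p$ with $p>1$, then $f^*\in L^p$.

\smallskip
\noindent\emph{Mecke's formula} \cite[Chapter 4]{LP}. Let $\Pi$ be a Poisson process with diffuse $\sigma$-finite intensity $\lambda$, and let $F$ be nonnegative and measurable. Summing over $m$-tuples $\mathbf z$ of distinct points of $\Pi$, one has
\[
\E\sum_{\mathbf z}F(\mathbf z,\Pi)=\int\E[F(\mathbf z,\Pi\cup\mathbf z)]\,\lambda^m(d\mathbf z).
\]
The formula extends to signed $F$ under absolute integrability.

\smallskip
\noindent\emph{The G\"artner--Ellis lower bound} \cite[Theorem 2.3.6]{DZ}. Let $Z_n$ be random vectors in $\R^l$, and let $b_n\to\infty$. Suppose that $b_n^{-1}\log\E[e^{b_n\tau\cdot Z_n}]\to\lambda(\tau)$ for all $\tau\in\R^l$, with $\lambda$ finite and differentiable. Then for every open set $O$ and every $z\in O$,
\[
\liminf_{n\to\infty}b_n^{-1}\log\P(Z_n\in O)\ge-\sup_{\tau}\{\tau\cdot z-\lambda(\tau)\}.
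\]

The final lemma collects the geometric facts we need. The arguments for $(ii)$ and $(iii)$ are those of \cite{BP}. That paper also conjectures that a minimal configuration carries only one persistent cycle, for all $k$ and $\vartheta$. Our theorems do not depend on this conjecture.

\begin{lemma}\label{l:minimal}
Let $|\Y|\le p$ and $T>0$.

$(i)$ Every interval of the $k$th barcode of $\Y$ that is born by time $T$ dies by time $2pT$.

$(ii)$ $D(\Y)$ has mass at most $2^p$. If $D(\Y)(\Delta_T)>0$, then $|\Y|=p$ and $\diam\Y\le pT$.

$(iii)$ There is a compact set $A\subset\Delta^\circ$ with $\int h_A(0,\by)\,d\by>0$.

$(iv)$ If $p=k+2$ or $k=1$, then $D(\Y)$ has mass at most one.
\end{lemma}

\begin{proof}
$(i)$ Each component of $\C(\Y,T)$ has diameter at most $pT$, so it spans a simplex at time $2pT$. Hence the map $H_k(\C(\Y,T))\to H_k(\C(\Y,2pT))$ is zero.

$(ii)$ The number of intervals born by time $s$ is at most the dimension of the space of $k$-cycles of $\C(\Y,s)$. This dimension is at most $2^p$.

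Let $[s,t)$ be an interval with $s\le T$ and $t>\vartheta s$. Some component $\Y'$ of $\C(\Y,s)$ carries a cycle that does not bound in $\C(\Y,\vartheta s)$. This cycle does not bound in $\C(\Y',\vartheta s)$ either, so $D(\Y')\ne0$. By the minimality of $p$, we get $\Y'=\Y$ and $|\Y|=p$. Thus $\C(\Y,T)$ is connected, and $\diam\Y\le pT$.

$(iii)$ Take a $p$-point set whose diagram has an atom in $\Delta^\circ$, and let $A\subset\Delta^\circ$ be a compact neighborhood of that atom. By the stability theorem \cite{CEH}, moving each point by at most $\delta$ moves the diagram by at most $2\delta$ in the bottleneck distance. So $h_A\ge1$ on a nonempty open set of configurations.

$(iv)$ Suppose $D(\Y)\ne0$, and let $s$ be the latest birth time of its atoms. It suffices to show that the space of $k$-cycles of $\C(\Y,s)$ is one-dimensional. This is clear if $p=k+2$.

If $k=1$, the cycle space is spanned by the chordless cycles of the $1$-skeleton of $\C(\Y,s)$. One of these does not bound at time $\vartheta s$. By the minimality of $p$, it passes through all $p$ points. Since it has no chords, it is the whole $1$-skeleton.
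\end{proof}

\end{document}
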